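\documentclass[english]{article}

\usepackage{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\opA}{\mathscr{A}}
\newcommand{\opL}{\mathscr{L}}
\newcommand{\opP}{\mathscr{P}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sPi}{\mathsf{\Pi}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eqdef}{\coloneqq}
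\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\DeclareMathOperator{\Id}{Id}
\DeclarePairedDelimiter\norm{\lvert}{\rvert}
\DeclarePairedDelimiter\Norm{\lVert}{\rVert}

\title{A short proof of uniform well-posedness\\ for three-scale singular limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the uniform well-posedness theorem of Duch\^ene, Duran and Msheik for quasilinear symmetric hyperbolic systems with two stiff parameters $\eps\le\delta$. The small spatial scale $\delta$ is built into a one-index family of Sobolev norms. In these norms the usual product law holds uniformly and the problem has the single small parameter $\eps/\delta$, so that Schochet's two-scale argument applies. The proof rests on two energies and one bilinear inequality, and uses neither tame estimates nor space-time product estimates. It also dispenses with the smallness of $\delta$.
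\end{abstract}

\section{Introduction}

\subsection{Presentation}

This note concerns the initial-value problem for the systems
\begin{equation}\label{eq.general}
\sS_0(U)\partial_tU+\sum_{l=1}^d\sS_l(U)\partial_{x_l}U+\sG(U)U=\frac1\eps\opL_\delta U,
\end{equation}
where $U(t,x)\in\RR^n$, $x\in\RR^d$ and $0<\eps\le\delta\le1$. The left-hand side is symmetric hyperbolic. The operator $\opL_\delta$ is a skew-adjoint Fourier multiplier, such as $\sL_0+\delta\sum_l\sL_l\partial_{x_l}$.

Duch\^ene, Duran and Msheik~\cite{DDM} studied this class with rotating shallow water and hyperbolic relaxations of dispersive equations in mind. They pointed out that, when $\sS_0$ is not constant, smooth data may generate oscillations of wavelength $\delta$. Their main theorem shows that suitably prepared solutions nevertheless exist for a time independent of $(\eps,\delta)$, remain bounded in some $H^s$ with $s>d/2+1$, and lose at most a factor $1/\delta$ for each further derivative.

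Our proof of this theorem starts from a change of norm. We construct Fourier weights $w_p(\xi)$, $0\le p\le k$, such that $\log w_p(\xi)$ is concave in $p$ and
\[
1+|\xi|\ \le\ \frac{w_{p+1}(\xi)}{w_p(\xi)}\ \le\ \frac1\delta+|\xi|.
\]
Concavity yields the ordinary Sobolev product law, uniformly in $\delta$. By the lower bound, a space derivative costs at most one index. By the upper bound, inverting the singular part of $\eps^{-1}\opL_\delta$ gains one index and a factor $\eps/\delta$. From then on the a priori estimates involve the parameters only through this ratio.

\subsection{Outline}

The theorem is stated in Section~\ref{S.main} and compared with earlier work in Section~\ref{S.discussion}. Section~\ref{S.weights} introduces the norms, Section~\ref{S.stability} contains the a priori estimates, and Section~\ref{S.completion} concludes. Appendix~\ref{S.calculus} proves the product law and its two consequences. Appendix~\ref{S.local} treats the classical local theory at fixed $(\eps,\delta)$. No result of~\cite{DDM} is used.

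\subsection{Main result}\label{S.main}

Fix an integer $k>d/2+1$, an open set $\Omega\subset\RR^n$ and a compact set $K\subset\Omega$ containing the origin. Fix $r>0$ such that the closed $r$-neighborhood $K'$ of $K$ lies in $\Omega$. The hypotheses below are those of~\cite{DDM}, without the sign condition on $\sG(0)$. All matrices and symbols may depend on $(\eps,\delta)$, but the constants may not.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} $\sS_0,\dots,\sS_d,\sG$ are smooth maps from $\Omega$ to real $n\times n$ matrices, and $\sS_0,\dots,\sS_d$ are symmetric. Their derivatives of order $0,\dots,k$ are bounded by $C_K$ on $K'$.
\item\label{H2} $\sS_0$ is positive definite on $\Omega$, and $\sS_0\ge c_K\Id$ on $K'$ with $c_K>0$.
\item\label{H3} $\opL_\delta=\sL_\delta(D)$ preserves real-valued functions. Its symbol is skew-Hermitian, of norm at most $N_\opL(1+\delta|\xi|)$.
\item\label{H4} There is a multiplier $\opP_\delta=\sPi_\delta(D)$, whose symbol is an orthogonal projection commuting with $\sL_\delta(\xi)$, such that for all $\xi\in\RR^d$ and $V\in\CC^n$
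\begin{align*}
|\sPi_\delta\sL_\delta\sPi_\delta V|&\le\eps\,C_\opL(1+|\xi|)\,|V|,\\
|(\Id-\sPi_\delta)\sL_\delta(\Id-\sPi_\delta)V|&\ge c_\opL(1+\delta|\xi|)\,|(\Id-\sPi_\delta)V|,\qquad c_\opL>0.
\end{align*}
\end{enumerate}
Let $\gamma_+,\gamma_-$ be the least nonnegative numbers such that $\pm V\cdot\sG(0)V\ge-\gamma_\pm|V|^2$ for all $V\in\RR^n$. We normalize Sobolev norms as $\norm f_{H^i}\eqdef\norm{(1+|D|)^if}_{L^2}$.

\begin{Theorem}[Well-posedness]\label{T.main}
Assume \ref{H1}--\ref{H3} and let $U_0\in H^k(\RR^d)$ take its values in $K$. Then~\eqref{eq.general} has a unique maximal classical $\Omega$-valued solution $U\in\cC(I;H^k)$ with $U(0)=U_0$, and $U\in\bigcap_{j=0}^k\cC^j(I;H^{k-j})$.

Assume also~\ref{H4}. Let $C_0>0$, let $j_\sharp\ge j_0\ge1$ be integers, and let $i_0\ge0$ be real with $i_0+j_0>d/2+1$. There are $T,C>0$ and $\lambda\ge1$, depending only on $d,n,k,r,i_0,j_0,C_0$ and the constants in \ref{H1}--\ref{H4}, with the following property. Suppose that
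\begin{equation}\label{eq.parameters}
\eps\lambda\le\delta,\qquad\eps^{j_\sharp-j_0}\le\delta^{i_0}
\end{equation}
and that, terms with more than $k$ time derivatives being omitted,
\begin{equation}\label{eq.prepared}
M\eqdef\sum_{j=0}^{j_\sharp-1}\norm{\partial_t^jU(0)}_{H^{k-j}}+\frac{\eps^{j_\sharp-j_0}}{\delta^{i_0}}\norm{\partial_t^{j_\sharp}U(0)}_{H^{k-j_\sharp}}\le C_0.
\end{equation}
Then $I$ contains $[-T/(M+\gamma_-),\,T/(M+\gamma_+)]$. On this interval $U$ takes its values in $K'$, and
\begin{equation}\label{eq.estimate}
\norm{\partial_t^jU(t)}_{H^i}\le C\,M\,\max(1,\delta^{i_0+j_0-i-j})
\end{equation}
for all integers $0\le j\le j_0$ and all real $0\le i\le k-j$.
\end{Theorem}

\begin{Remark}[Parameters]
In~\cite[Theorem~1.4]{DDM} one assumes $\eps\lambda\le\delta$, $(\eps\lambda)^{j_\sharp-j_0}\le\delta^{i_0}$ and $\delta\le1/\lambda$. These conditions imply~\eqref{eq.parameters}, which also allows $\delta=1$. The assumption~\eqref{eq.prepared} and the estimate~\eqref{eq.estimate} are unchanged.
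\end{Remark}

\begin{Remark}[The sign of $\sG(0)$]
The statement in~\cite{DDM} needs one small correction. It takes $\sG(0)$ negative-semidefinite and gives the interval $[-T/M,T/M]$, but a one-sided sign condition yields only one half of that interval. Indeed, take $n=1$, $\sS_0=1$, $\sS_1=\dots=\sS_d=0$, $\sG=\mp1$, $\sL_\delta=0$ and $\sPi_\delta=1$. Then $U=e^{\pm t}U_0$, and~\eqref{eq.estimate} fails at $t=\pm T/M$ when $U_0\ne0$ is multiplied by a small enough constant.

Theorem~\ref{T.main} gives $[-T/M,0]$ when $\sG(0)$ is negative-semidefinite. It gives $[0,T/M]$ when $\sG(0)$ is positive-semidefinite, which is the sign invoked in the energy estimates of~\cite{DDM}. It gives the whole interval when $\sG(0)$ is skew-symmetric, for instance zero.
\end{Remark}

\subsection{Discussion}\label{S.discussion}

\paragraph{Two-scale singular limits}
Uniform estimates with one stiff parameter go back to Klainerman and Majda~\cite{KM} and to Browning and Kreiss~\cite{BK}. Like~\cite{DDM}, we follow the strategy of Schochet~\cite{Schochet}: pure space derivatives and pure time derivatives are controlled by energy estimates, and mixed derivatives are recovered from the regular and singular parts of the equation.

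\paragraph{Three-scale singular limits}
Cheng, Ju and Schochet~\cite{CJS}, and then Schochet and Xu~\cite{SX}, treated general systems with a nearly constant symmetrizer. Our bound on the initial time derivatives iterates the equation as in~\cite{CJS}. The factors $(\eps/\delta)^{(j-j_0)_+}$ that we attach to time derivatives are due to Duch\^ene~\cite{Duchene}, who combined them with ordinary Sobolev norms and needed more strongly prepared data.

\paragraph{Comparison with the original proof}
In~\cite{DDM} each norm $\norm{\partial_t^jU}_{H^i}$ receives its own weight, subject to six admissibility conditions. Nonlinear terms are handled by tame estimates and by a multilinear space-time product lemma, which locates the pair of indices $(i,j)$ of every factor. Energy estimates are performed on a continuum of norms.

Our functional is closely related to theirs. When $i_0+j_0\le k$, it is equivalent, up to powers of $\lambda$, to the part of theirs with $i+j\ge i_0+j_0$, and our concavity property plays the role of their condition (A6). The new observation is that this part can be propagated alone, and that for each $j$ it is a single norm in a scale obeying the ordinary product law. The admissibility conditions, the tame estimates and the space-time product lemma then become unnecessary, and two energies suffice. We do not address general admissible weights, nor the refinements in~\cite{DDM} for nearly constant $\sS_0$.

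Norms that change behavior at a parameter-dependent frequency are familiar in low Mach number problems; see Danchin~\cite{Danchin} and Alazard~\cite{Alazard}. Deriving a product law from a pointwise inequality on Fourier weights is also classical; compare~\cite{Strichartz}.

\section{Fourier weights}\label{S.weights}

We write $a_+\eqdef\max(a,0)$ and $\mu\eqdef\eps/\delta$, and $(\cdot,\cdot)$ is the $L^2$ inner product. The symbol $C(\cdot)$ stands for nondecreasing functions. These functions, and the constants implied by $\lesssim$, depend only on $d,n,k,r$, the exponent $s$ below and the constants in \ref{H1}--\ref{H4}.

\begin{Definition}\label{D.norms}
Let $s\in(d/2+1,k]$ and $\kappa\eqdef k-s$. For real $p\in[0,k]$ set
\[
w_p(\xi)\eqdef\delta^\kappa\,(\delta^{-1}+|\xi|)^{\min(p,\kappa)}\,(1+|\xi|)^{(p-\kappa)_+},\qquad\Norm f_p\eqdef\norm{w_p(D)f}_{L^2}.
\]
\end{Definition}

Thus $w_0=\delta^\kappa$ is constant and $w_k=(1+\delta|\xi|)^{k-s}(1+|\xi|)^s$. For $s=k$ these are the ordinary Sobolev norms. The following properties are read off the formula.
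\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} $(1+|\xi|)\,w_p\le w_{p+1}\le(\delta^{-1}+|\xi|)\,w_p$.
\item\label{W2} For $q\le p$, the ratio $w_p/w_q$ is at least $1$ and is nondecreasing in $|\xi|$.
\item\label{W3} For each $\xi$, the function $p\mapsto\log w_p(\xi)$ is concave.
\item\label{W4} $w_{k-1}\ge(1+|\xi|)^{s-1}$, so that $\norm{1/w_{k-1}}_{L^2}\lesssim1$.
\end{enumerate}
In particular $\Norm f_p$ is nondecreasing in $p$, $\Norm{\nabla f}_p\le\Norm f_{p+1}$ and $\norm f_{L^\infty}\lesssim\Norm f_{k-1}$. Since $\max(1,\delta+\delta|\xi|)\le1+\delta|\xi|\le1+|\xi|$, we also have
\begin{align}
\Norm f_{k-j}&\le\delta^{(j-s)_+}\norm f_{H^{k-j}}&&(0\le j\le k),\label{eq.in}\\
\norm f_{H^i}&\le\delta^{-(i+j-s)_+}\Norm f_{k-j}&&(0\le j\le s,\quad0\le i\le k-j).\label{eq.out}
\end{align}
Finally, multiply the inequalities in~\ref{H4} by $w_p$ and use~\ref{W1}. As $\sPi_\delta$ commutes with $\sL_\delta$, we obtain for $0\le p\le k-1$
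\begin{equation}\label{eq.stiff}
\Norm{\opP_\delta\,\eps^{-1}\opL_\delta f}_p\le C_\opL\Norm f_{p+1},\qquad
\Norm{(\Id-\opP_\delta)f}_{p+1}\le\frac\mu{c_\opL}\Norm{\eps^{-1}\opL_\delta f}_p.
\end{equation}

The next lemma is proved in Appendix~\ref{S.calculus}.

\begin{Lemma}[Products, commutators, compositions]\label{L.calculus}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $a,b\ge0$ and $a+b\le k-1$, then
\[\Norm{fg}_{k-1-a-b}\lesssim\Norm f_{k-1-a}\Norm g_{k-1-b}.\]
\item If $0\le q\le k-1$, $q<p\le q+1$ and $\kappa\notin(q,p)$, then
\[\norm{[w_p(D),f]g}_{L^2}\lesssim\Norm f_k\Norm g_q.\]
\item If $U\in H^k$ takes its values in $K'$, $\Phi$ is smooth on $\Omega$ and $p\in\{1,\dots,k\}$, then
\[\Norm{\Phi(U)-\Phi(0)}_p\le\norm\Phi_{\cC^p(K')}\,C(\Norm U_k)\,\Norm U_k.\]
\end{enumerate}
\end{Lemma}

\begin{Lemma}[Coercivity]\label{L.coercive}
Let $U\in H^k$ take its values in $K'$, and let $\opP$ be $\opP_\delta$ or $\Id$. For $p\in\{0,\dots,k-1\}$ and $v\in H^p$,
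\[
\Norm v_p\le C(\Norm U_k)\big(\Norm{\opP\sS_0(U)v}_p+\Norm{(\Id-\opP)v}_p\big).
\]
\end{Lemma}

\begin{proof}
For $g\in L^2$ we have
\[
c_K\norm g_{L^2}^2\le(\sS_0(U)g,g)=(\opP\sS_0(U)g,g)+(\sS_0(U)g,(\Id-\opP)g).
\]
Taking $g=w_p(D)v$ gives
\[
\Norm v_p\lesssim\Norm{\opP\sS_0(U)v}_p+\Norm{(\Id-\opP)v}_p+\norm{[w_p(D),\sS_0(U)-\sS_0(0)]v}_{L^2}.
\]
Let $p$ run through $\{0,\dots,k-1\}\cup\{\kappa\}$ in increasing order. For $p=0$ the commutator vanishes. Otherwise Lemma~\ref{L.calculus}(b),(c) bounds it by $C(\Norm U_k)\Norm v_q$, where $q$ is the preceding index, and $\Norm v_q$ has already been estimated.
\end{proof}

\section{Stability}\label{S.stability}

From now on $s\eqdef\min(k,i_0+j_0)$, unless stated otherwise. Let $U$ be the maximal solution constructed in Appendix~\ref{S.local}. For $0\le j\le k$ set
\begin{equation}\label{eq.def-F}
u_j\eqdef\partial_t^jU,\qquad\rho_j\eqdef\mu^{(j-j_0)_+},\qquad m_j\eqdef\rho_j\Norm{u_j}_{k-j},\qquad\cF_j\eqdef\max_{0\le a\le j}m_a.
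\end{equation}
Note that $\rho_0=\rho_1=1$. We want to control $\cF\eqdef\cF_k$, but the only quantity we differentiate in time is
\[
\cE\eqdef(\sS_0(U)v_0,v_0)+(\sS_0(U)v_k,v_k),\qquad v_0\eqdef w_k(D)U,\quad v_k\eqdef\rho_kw_0\,u_k.
\]
While $U$ takes its values in $K'$, we have $m_0+m_k\lesssim\cE^{1/2}\le A\cF$ for a constant $A\lesssim1$.

\begin{Proposition}[Stability]\label{P.stability}
There is a nondecreasing function $\Theta\ge1$, independent of $(\eps,\delta)$ and $U$, such that on any time interval where $U$ takes its values in $K'$,
\begin{gather}
\ddt\cE\le\Theta(\cF)\,(\cF+\gamma_+)\,\cF^2,\label{eq.energy}\\
\cF\le\Theta(Z)\,Z,\qquad\text{where}\quad Z\eqdef\cE^{1/2}+\mu\,\Theta(\cF)\,\cF.\label{eq.recovery}
\end{gather}
\end{Proposition}

Both inequalities remain true when $\Theta$ is enlarged, so they may be proved separately. We first bound the nonlinear terms.

\subsection{General estimates}

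Let
\[
\opA_U\eqdef\sS_0(U)\partial_t+\sum_{l=1}^d\sS_l(U)\partial_{x_l}+\sG(U)-\eps^{-1}\opL_\delta,\qquad R_j\eqdef[\partial_t^j,\opA_U]U.
\]
Differentiating~\eqref{eq.general} $j$ times gives $\opA_Uu_j=-R_j$, that is
\begin{equation}\label{eq.differentiated}
\sS_0(U)u_{j+1}+F_j=\eps^{-1}\opL_\delta u_j,\qquad F_j\eqdef\sum_{l=1}^d\sS_l(U)\partial_{x_l}u_j+\sG(U)u_j+R_j.
\end{equation}

\begin{Lemma}\label{L.remainder}
At any time when $U$ takes its values in $K'$,
\begin{align*}
\rho_j\Norm{R_j}_{k-j}&\le C(\cF_j)\,\cF_j^2&&(0\le j\le k),\\
\rho_j\Norm{F_j}_{k-j-1}&\le C(\cF_j)\,\cF_j&&(0\le j\le k-1).
\end{align*}
This remains true if in~\eqref{eq.def-F} one uses any $s\in(d/2+1,k]$ and $\rho_j=\nu^{(j-\sigma)_+}$, uniformly in $\nu\in(0,1]$ and in the real number $\sigma\ge1$.
\end{Lemma}

\begin{proof}
We have $R_0=0$. For $j\ge1$, each component of $R_j$ is a linear combination of terms
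\[
\Phi(U)\,u_{a_1}\cdots u_{a_\ell}\,z,\qquad z\in\{u_{b+1},\,\partial_{x_l}u_b,\,u_b\},\qquad a_1+\dots+a_\ell+b=j,
\]
where component indices are omitted, $\ell\ge1$, $a_1,\dots,a_\ell\ge1$, and $\Phi$ is a derivative of order $\ell$ of a coefficient. Let $a_0\in\{b,b+1\}$ be the number of time derivatives in $z$, so that $\Norm z_{k-1-b}\le\Norm{u_{a_0}}_{k-a_0}$.

Measure $\Phi(U)-\Phi(0)$ at index $k-\ell$, each $u_{a_i}$ at index $k-a_i$, and $z$ at index $k-1-b$. The amounts by which these indices fall short of $k-1$ add up to
\[
(\ell-1)+\sum_{i=1}^\ell(a_i-1)+b=j-1.
\]
Hence Lemma~\ref{L.calculus}(a),(c) gives
\[
\Norm{\Phi(U)\,u_{a_1}\cdots u_{a_\ell}\,z}_{k-j}\le C(m_0)\prod_{i=0}^\ell\Norm{u_{a_i}}_{k-a_i}.
\]
(If $\ell=k$, then $j=k$, the norm on the left is a multiple of the $L^2$ norm, and we bound $\Phi(U)$ in $L^\infty$ instead.)

Each of $a_0,\dots,a_\ell$ is at most $j$, and their sum is at most $j+1$. It follows that
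\[
\sum_{i=0}^\ell(a_i-\sigma)_+\le(j-\sigma)_+.
\]
Indeed this is clear if at most one $a_i$ exceeds $\sigma$, and otherwise the sum is at most $j+1-2\sigma\le j-\sigma$. Thus $\rho_j\le\prod_{i=0}^\ell\rho_{a_i}$. As there are at least two factors, the bound on $R_j$ follows. The other terms of $F_j$ are bounded by Lemma~\ref{L.calculus}(a) with $a=0$, together with (c).
\end{proof}

\subsection{Proof of the stability estimates}

\paragraph{Control of $\cE$.}
For $v\in\{v_0,v_k\}$, integration by parts and the skew-adjointness of $\opL_\delta$ give
\begin{equation}\label{eq.identity}
\begin{gathered}
\ddt(\sS_0(U)v,v)=(\mathsf Bv,v)+2(\opA_Uv,v),\\
\mathsf B\eqdef\partial_t\big(\sS_0(U)\big)+\sum_{l=1}^d\partial_{x_l}\big(\sS_l(U)\big)-2\sG(U).
\end{gathered}
\end{equation}
Lemma~\ref{L.identity} justifies this at the available regularity. Since $\norm{(U,\partial_tU,\nabla U)}_{L^\infty}\lesssim m_0+m_1$, we have
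\[
(\mathsf Bv,v)\le\big(C(\cF)\cF+2\gamma_+\big)\norm v_{L^2}^2,\qquad\norm v_{L^2}\le\cF.
\]
The source terms are $\opA_Uv_k=-\rho_kw_0R_k$ and
\[
\opA_Uv_0=-[w_k(D),\sS_0(U)]u_1-\sum_{l=1}^d[w_k(D),\sS_l(U)]\partial_{x_l}U-[w_k(D),\sG(U)]U.
\]
Both are bounded in $L^2$ by $C(\cF)\cF^2$: the first by Lemma~\ref{L.remainder}, the second by Lemma~\ref{L.calculus}(b),(c) with $q=k-1>\kappa$ and $p=k$. This proves~\eqref{eq.energy}.

\paragraph{Control of $\cF$.}
Let $1\le j\le k-1$. Use~\eqref{eq.differentiated} at rank $j-1$ with the first inequality in~\eqref{eq.stiff}, and at rank $j$ with the second:
\begin{align*}
\Norm{\opP_\delta\sS_0(U)u_j}_{k-j}&\lesssim\Norm{u_{j-1}}_{k-j+1}+\Norm{F_{j-1}}_{k-j},\\
\Norm{(\Id-\opP_\delta)u_j}_{k-j}&\lesssim\mu\,\Norm{\sS_0(U)u_{j+1}+F_j}_{k-j-1}.
\end{align*}
By Lemmas~\ref{L.calculus}, \ref{L.coercive} and~\ref{L.remainder}, it follows that
\[
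m_j\le\frac{\rho_j}{\rho_{j-1}}\,C(\cF_{j-1})\,\cF_{j-1}+\frac{\mu\rho_j}{\rho_{j+1}}\,C(m_0)\,m_{j+1}+\mu\,C(\cF)\,\cF.
\]
The first ratio equals $\mu$ if $j>j_0$, the second equals $\mu$ if $j<j_0$, and otherwise they equal $1$. For $\Theta$ large enough, the terms carrying a factor $\mu$ add up to at most $Z$. Therefore
\[
m_j\le Z+\begin{cases}
C(\cF_{j-1})\,\cF_{j-1}&\text{if }j<j_0,\\
C(m_0)\,m_{j+1}&\text{if }j>j_0,\\
C(\cF_{j-1})\,\cF_{j-1}+C(m_0)\,m_{j+1}&\text{if }j=j_0.
\end{cases}
\]
Recall that $m_0+m_k\lesssim Z$. We obtain $m_j\le C(Z)Z$ first for $j<j_0$, by induction upward from $0$; then for $j>j_0$, by induction downward from $k$; and finally for $j=j_0$. (If $j_0\ge k$, only the first step is needed.) This proves~\eqref{eq.recovery}.\qed

\section{Large-time well-posedness; proof of Theorem~\ref{T.main}}\label{S.completion}

We show that a bound on $\cF$ propagates, and then that~\eqref{eq.prepared} provides such a bound at $t=0$.

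\begin{Proposition}[Propagation]\label{P.propagation}
For each $C_1>0$ there are $T,R>0$ and $\lambda\ge1$ with the following property. If $\eps\lambda\le\delta$, $U_0$ takes its values in $K$ and $\cF(0)\le M_1$ with $0<M_1\le C_1$, then $I$ contains $[0,T/(M_1+\gamma_+)]$. On this interval $U$ takes its values in $K'$ and $\cF\le RM_1$.
\end{Proposition}

\begin{proof}
Set $R\eqdef2(A+2)\,\Theta\big((A+2)C_1\big)$ and $\lambda\eqdef R\,\Theta(RC_1)$, and take $T$ such that $R^3\Theta(RC_1)T\le1$. Suppose that
\begin{equation}\label{eq.bootstrap}
\cF\le RM_1\quad\text{and}\quad\norm{U-U_0}_{L^\infty}\le r
\end{equation}
on some $[0,t]\subset I$ with $t\le T/(M_1+\gamma_+)$. Then $U$ takes its values in $K'$ there, and integrating~\eqref{eq.energy} gives $\cE\le(A^2+1)M_1^2$. Moreover $\mu\Theta(\cF)\cF\le M_1$. Hence $Z\le(A+2)M_1$, and~\eqref{eq.recovery} gives $\cF\le RM_1/2$. Also $\norm{U-U_0}_{L^\infty}\lesssim t\sup m_1\le RT$, so that $\norm{U-U_0}_{L^\infty}\le r/2$ after decreasing $T$.

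By continuity,~\eqref{eq.bootstrap} holds on all of $I\cap[0,T/(M_1+\gamma_+)]$. Since $\norm U_{H^k}\le\delta^{-\kappa}\cF$, the continuation criterion of Appendix~\ref{S.local} completes the proof.
\end{proof}

\begin{Proposition}[Preparation]\label{P.preparation}
If $U_0$ takes its values in $K$, $\eps^{j_\sharp-j_0}\le\delta^{i_0}$ and~\eqref{eq.prepared} holds, then $\cF(0)\le C(C_0)M$.
\end{Proposition}

\begin{proof}
We work at $t=0$, first with ordinary Sobolev norms, which are the case $s=k$ of Definition~\ref{D.norms}. Choose $\sigma\in[j_0,j_\sharp]$ with $\eps^{\sigma-j_0}=\delta^{i_0}$, and set
\[
\tilde\rho_j\eqdef\eps^{(j-\sigma)_+}=\min(1,\eps^{j-j_0}\delta^{-i_0}),\qquad\tilde m_j\eqdef\tilde\rho_j\norm{u_j}_{H^{k-j}},\qquad\tilde\cF_j\eqdef\max_{0\le a\le j}\tilde m_a.
\]
By~\eqref{eq.prepared}, $\tilde m_j\le M$ for $j\le\min(j_\sharp,k)$. For $j_\sharp\le j\le k-1$ we have $\tilde\rho_{j+1}=\eps\tilde\rho_j$. Apply Lemma~\ref{L.coercive} with $\opP=\Id$ to~\eqref{eq.differentiated}, and then use~\ref{H3} and Lemma~\ref{L.remainder} with $\nu=\eps$:
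\[
\tilde m_{j+1}\le C(\tilde m_0)\,\tilde\rho_j\norm{\opL_\delta u_j-\eps F_j}_{H^{k-j-1}}\le C(\tilde\cF_j)\,\tilde\cF_j.
\]
By induction, $\tilde\cF_k\le C(C_0)M$.

Return to $s=\min(k,i_0+j_0)$. For $j\le k$,~\eqref{eq.in} gives
\[
m_j\le\mu^{(j-j_0)_+}\delta^{(j-i_0-j_0)_+}\norm{u_j}_{H^{k-j}}.
\]
The prefactor is at most $1$, and at most $\mu^{j-j_0}\delta^{j-i_0-j_0}=\eps^{j-j_0}\delta^{-i_0}$. Hence $m_j\le\tilde m_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.main}]
The first assertion is proved in Appendix~\ref{S.local}. If $M=0$ then $U=0$. Otherwise, Proposition~\ref{P.preparation} allows us to apply Proposition~\ref{P.propagation} with $M_1=C(C_0)M$. After decreasing $T$, we obtain $\cF\le CM$ on $[0,T/(M+\gamma_+)]$. For $j\le\min(j_0,k)$ we have $\rho_j=1$ and $j\le s$. Moreover $(i+j-s)_+=(i+j-i_0-j_0)_+$ when $i+j\le k$. Thus~\eqref{eq.out} yields~\eqref{eq.estimate}.

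Reversing time changes the signs of $\sS_1,\dots,\sS_d$, $\sG$ and $\opL_\delta$. This preserves the hypotheses and $M$, and exchanges $\gamma_+$ and $\gamma_-$, which gives the result for negative times.
\end{proof}

\appendix

\section{Product, commutator and composition estimates}\label{S.calculus}

\begin{proof}[Proof of Lemma~\ref{L.calculus}\textup{(a)}]
Write $\bar k\eqdef k-1$ and $p\eqdef\bar k-a-b$. If $|\xi|\le|\eta|$, then $|\xi+\eta|\le2|\eta|$. Using~\ref{W2} and then~\ref{W3}, we find
\[
2^{-k}\,\frac{w_p(\xi+\eta)}{w_{\bar k-b}(\eta)}\le\frac{w_p(\eta)}{w_{\bar k-b}(\eta)}\le\frac{w_p(\xi)}{w_{\bar k-b}(\xi)}\le\frac{w_{\bar k-a}(\xi)}{w_{\bar k}(\xi)}.
\]
The case $|\eta|\le|\xi|$ is symmetric. With $\varphi\eqdef w_{\bar k-a}|\hat f|$ and $\psi\eqdef w_{\bar k-b}|\hat g|$, this gives
\[
w_p\,|\widehat{fg}|\lesssim(\varphi/w_{\bar k})*\psi+\varphi*(\psi/w_{\bar k}).
\]
By Young's inequality, the Cauchy--Schwarz inequality and~\ref{W4}, the $L^2$ norm of the right-hand side is $\lesssim\norm\varphi_{L^2}\norm\psi_{L^2}$.
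\end{proof}

\begin{proof}[Proof of Lemma~\ref{L.calculus}\textup{(b)}]
Let $\omega\eqdef\delta^{-1}+|\xi|$ if $p\le\kappa$, and $\omega\eqdef1+|\xi|$ if $q\ge\kappa$. In both cases $w_p=\omega^{p-q}w_q$, and the radial derivative of $w_p$ is at most $p\,w_p/\omega\le p\,w_q$. As $w_q$ is nondecreasing in $|\xi|$,
\[
|w_p(\xi+\eta)-w_p(\eta)|\le p\,|\xi|\,\big(w_q(\xi+\eta)+w_q(\eta)\big).
\]
Define $f_1,g_1$ by $\hat f_1=|\xi||\hat f|$ and $\hat g_1=|\hat g|$. Plancherel's identity, (a) and~\ref{W4} give
\[
\norm{[w_p(D),f]g}_{L^2}\lesssim\Norm{f_1g_1}_q+\norm{f_1\,w_q(D)g_1}_{L^2}\lesssim\Norm{f_1}_{k-1}\Norm{g_1}_q\le\Norm f_k\Norm g_q.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L.calculus}\textup{(c)}]
Since $K'$ contains the ball of radius $r$ about the origin, $|\Phi(U)-\Phi(0)|\lesssim\norm\Phi_{\cC^1(K')}|U|$ pointwise. The case $p=1$ follows from the chain rule, because $w_1\le1+|\xi|\le w_k$. For $1\le p\le k-1$ we have
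\[
w_{p+1}\le2^k(1+|\xi|)+2|\xi|\,w_p.
\]
Indeed, set $\xi_*=1$ if $p\ge\kappa$ and $\xi_*=1/\delta$ if $p<\kappa$. The first term bounds $w_{p+1}$ for $|\xi|\le\xi_*$, and the second does so for $|\xi|\ge\xi_*$. Hence
\[
\Norm{\Phi(U)-\Phi(0)}_{p+1}\lesssim\norm{\Phi(U)-\Phi(0)}_{H^1}+\Norm{\Phi'(U)\nabla U}_p.
\]
By (a), the last term is $\lesssim\big(|\Phi'(0)|+\Norm{\Phi'(U)-\Phi'(0)}_p\big)\Norm{\nabla U}_{k-1}$. We conclude by induction on $p$.
\end{proof}

\section{The local theory}\label{S.local}

This appendix is classical; see~\cite[Chapter~16]{Taylor} for differential systems. We include it because $\opL_\delta$ may be nonlocal. Here $(\eps,\delta)$ is fixed, constants may depend on it, only \ref{H1}--\ref{H3} are assumed, and Lemma~\ref{L.calculus} is used with $s=k$.

Let $J_h$ be the convolution with $h^{-d}\chi(\cdot/h)$, where $\chi\in\cC_c^\infty(\RR^d)$ is even and has integral $1$. Friedrichs' lemma~\cite{Friedrichs} states that for $f\in W^{1,\infty}$ and $g\in H^{-1}$,
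\[
\norm{[J_h,f]g}_{L^2}\lesssim\norm f_{W^{1,\infty}}\norm g_{H^{-1}}\quad\text{and}\quad[J_h,f]g\to0\text{ in }L^2\text{ as }h\to0.
\]

\begin{Lemma}[Energy identity]\label{L.identity}
On a compact time interval, let $U$ be Lipschitz in $(t,x)$ with values in a compact subset of $\Omega$. Let $v\in L^\infty_tL^2\cap\mathrm{Lip}_tH^{-1}$ be real-valued, with $\opA_Uv\in L^\infty_tL^2$. Then $v\in\cC_tL^2$ and~\eqref{eq.identity} holds in time-integrated form.
\end{Lemma}

\begin{proof}
The identity holds for $J_hv$ and for $J_hv-J_{h'}v$, by integration by parts. Since $J_h$ commutes with $\opL_\delta$, Friedrichs' lemma and dominated convergence give $\opA_UJ_hv\to\opA_Uv$ in $L^1_tL^2$. By Gr\"onwall's lemma $J_hv$ is Cauchy in $\cC_tL^2$, and we pass to the limit.
\end{proof}

\paragraph{Existence and uniqueness.}
The regularized system
\[
\sS_0(U)\partial_tU+\sum_{l=1}^dJ_h\big(\sS_l(U)\partial_{x_l}J_hU\big)+\sG(U)U=\eps^{-1}\opL_\delta J_hU
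\]
is an ordinary differential equation with locally Lipschitz right-hand side on the open set of $\Omega$-valued functions in $H^k$. Let $U^h$ be its solution with data $U_0$, and let $v\eqdef(1+|D|)^kU^h$. While $U^h$ takes its values in $K'$, Lemma~\ref{L.calculus}, integration by parts and the skew-adjointness of $\opL_\delta J_h$ give, uniformly in $h$,
\[
\norm{\partial_tU^h}_{H^{k-1}}\le C(\norm{U^h}_{H^k}),\qquad\Big|\ddt(\sS_0(U^h)v,v)\Big|\le C(\norm{U^h}_{H^k}).
\]
So the $U^h$ exist, take their values in $K'$ and are bounded in $H^k$ on an interval $[-\tau,\tau]$, where $\tau>0$ depends on the data only through $K$ and a bound on $\norm{U_0}_{H^k}$. As $k\ge2$, we have $\norm{\opA_{U^h}U^h}_{L^2}\le Ch$, and therefore
\[
\norm{\opA_{U^h}(U^h-U^{h'})}_{L^2}\le C\big(h+h'+\norm{U^h-U^{h'}}_{L^2}\big).
\]
By Lemma~\ref{L.identity} and Gr\"onwall's lemma, $U^h$ converges in $\cC_tL^2$, hence in $\cC_tH^{k'}$ for all $k'<k$. The limit $U$ solves~\eqref{eq.general} and lies in $L^\infty_tH^k\cap\mathrm{Lip}_tH^{k-1}$. The same difference estimate, with $h=h'=0$, gives uniqueness. By Lemma~\ref{L.calculus}(b), Lemma~\ref{L.identity} applies to $(1+|D|)^kU$, so that $U\in\cC_tH^k$.

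The dependence of $\tau$ on the data gives the {\em continuation criterion}: near a finite endpoint of $I$, the maximal solution cannot remain bounded in $H^k$ with values in a compact subset of $\Omega$.

\paragraph{Time regularity.}
The equation gives $u_1\in\cC(I;H^{k-1})$. Suppose that $0\le j\le k-1$ and $u_a\in\cC(I;H^{k-a})$ for $a\le j+1$. Then $u_{j+1}=\sS_0(U)^{-1}(\eps^{-1}\opL_\delta u_j-F_j)$ can be differentiated once more, with derivative in $\cC(I;H^{k-j-2})$. Indeed, the products that arise are continuous by the index count in the proof of Lemma~\ref{L.remainder} and, when $j=k-1$, because $W^{1,\infty}$ acts on $H^{-1}$ by multiplication. By induction $U\in\bigcap_{j=0}^k\cC^j(I;H^{k-j})$ and $u_k\in\cC^1(I;H^{-1})$. In particular~\eqref{eq.differentiated} holds for all $j\le k$, and Lemma~\ref{L.identity} applies to the functions $v_0$ and $v_k$ of Section~\ref{S.stability}.

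\end{document}
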